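# The full non-abelian Hodge correspondence on compact Sasakian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every compact Sasakian manifold we prove a tensor equivalence between all flat bundles and semistable Higgs bundles with vanishing Chern numbers. The Higgs field is allowed a component along the contact form. This component is nilpotent, cannot be omitted in general, and vanishes automatically on irregular manifolds. The correspondence extends to all complex linear algebraic groups. It identifies the whole $GL_r$ character variety homeomorphically with the Higgs moduli space, on which the Hitchin map is proper.

## 1. Introduction

Let $M$ be a compact connected Sasakian manifold of dimension $2n+1\ge3$. Write $\eta$ for the contact form, $\xi$ for the Reeb field, $T^{1,0}$ for the CR structure, and $\omega=d\eta$ for the transverse Kähler form. Put $\Gamma=\pi_1(M,x)$.

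### Previous results

* Biswas and Mj [BM] matched *reductive* representations of $\Gamma$ with polystable Higgs bundles when $M$ is *quasi-regular*.
* Biswas and Kasuya [BK1] removed quasi-regularity for *semisimple* flat vector bundles. Wu and Zhang [WZ] extended this to semisimple projectively flat bundles.
* Non-semisimple flat bundles were treated in [BK2] when *both the manifold and the bundle are quasi-regular*. Such bundles have a Reeb-invariant metric.
* Kasuya [K2] proved that the moduli spaces of *simple* and of *stable* objects are homeomorphic. He proved properness of the Hitchin map for those basic structures for which every semisimple flat bundle is simple, and left the semistable case for future work.

Stability of bundles on Sasakian manifolds and the Kobayashi–Hitchin correspondence for basic bundles are also studied in [Ha, GKO].

### Definitions

A *basic holomorphic bundle* is a smooth complex vector bundle $E$ with a flat partial connection $\nabla''$ along $\mathbb C\xi\oplus T^{0,1}$. Locally it is pulled back from a holomorphic bundle on the leaf space of $\xi$. Write $A_B^{p,q}(E)$ for the basic $E$-valued forms. A Hermitian metric is *basic* if $\nabla''_\xi$ preserves it.

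**Definition.** An *extended Higgs bundle* is a basic holomorphic bundle $E$ that admits a basic metric, together with $\theta\in A_B^{1,0}(\operatorname{End}E)$ and $N\in A^0_B(\operatorname{End}E)$ such that
$$\bar\partial\theta+\omega N=0,\qquad \bar\partial N=0,\qquad \theta\wedge\theta=0,\qquad[\theta,N]=0.\tag{1}$$
Morphisms are smooth bundle maps commuting with $\nabla''$, $\theta$ and $N$.

For $N=0$ these are the basic Higgs bundles of [BK1] that admit a basic metric. The existence of such a metric is also part of the definition of stability in [BK2].

Put $\Theta=\theta+\eta N$ and
$$\mathcal A(E)=A_B(E)\oplus\eta\wedge A_B(E),\qquad \bar\partial(\beta+\eta\wedge\gamma)=\bar\partial\beta+\omega\wedge\gamma-\eta\wedge\bar\partial\gamma .$$
Then (1) says that $(\bar\partial+\Theta)^2=0$ on local forms. Using basic Chern classes, set
$$\deg E=\int_M c_1(E)\wedge\omega^{n-1}\wedge\eta,\qquad \nu(E)=\int_M \mathrm{ch}_2(E)\wedge\omega^{n-2}\wedge\eta,$$
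with $\nu=0$ if $n=1$.

A saturated coherent subsheaf $\mathcal F$ of the sheaf of basic holomorphic sections is a subbundle outside transverse codimension two. As in [BK2], its degree is defined by the same integral over that open set, using the induced metric. We call $E$ *semistable* if $\deg\mathcal F/\operatorname{rk}\mathcal F\le\deg E/\operatorname{rk}E$ for all such $\mathcal F\ne0$ preserved by $\theta$ and $N$.

Let $\mathsf{Higgs}(M)$ be the category of semistable extended Higgs bundles with $\deg E=\nu(E)=0$. Let $\mathsf{Flat}(M)$ be the category of all flat complex vector bundles.

For a complex linear algebraic group $G$, let $\mathsf{Higgs}_G(M)$ be the groupoid of principal $G$-bundles $P$ with a partial connection $\nabla''$ and an $\operatorname{ad}P$-valued form $\Theta$, such that every associated vector bundle lies in $\mathsf{Higgs}(M)$.

### New results

**Theorem A.** *There is a $\mathbb C$-linear equivalence $\mathsf{Flat}(M)\simeq\mathsf{Higgs}(M)$, compatible with tensor products, duals, exact sequences and underlying smooth bundles. On semisimple objects it is the correspondence of [BK1]. If $V$ corresponds to $E$, then*
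$$H^*(M,V)\cong H^*(\mathcal A(E),\bar\partial+\Theta).$$
*For every complex linear algebraic group $G$, the groupoid of all flat $G$-bundles is equivalent to $\mathsf{Higgs}_G(M)$.*

The main analytic step is the following. Harmonic bundles are recalled in §2.

**Theorem B.** *An extended Higgs bundle lies in $\mathsf{Higgs}(M)$ if and only if it has a filtration by $\Theta$-invariant basic holomorphic subbundles whose quotients underlie harmonic bundles. In that case all its basic Chern classes of positive degree vanish.*

The next theorem determines the role of $N$.

**Theorem C.**

1. *The field $N$ is nilpotent. It vanishes if and only if the corresponding flat bundle has a metric invariant under parallel transport along $\xi$.*
2. *Suppose that $M$ is irregular, or more generally that it has an infinitesimal Sasakian automorphism outside $\mathbb R\xi$. Then $N=0$ on all of $\mathsf{Higgs}(M)$. Thus all flat bundles correspond to ordinary semistable basic Higgs bundles.*
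3. *On a Heisenberg nilmanifold, $\mathsf{Flat}(M)$ is not tensor equivalent to the subcategory of $\mathsf{Higgs}(M)$ where $N=0$.*

For a smooth bundle $\mathbb E$ of rank $r$, let $\mathcal S(\mathbb E)$ be the set of pairs $(\nabla'',\Theta)$ that make it an object of $\mathsf{Higgs}(M)$, with the $C^\infty$ topology. Let $\mathcal M_{Dol}(r)$ be the topological quotient of $\bigsqcup_{\mathbb E}\mathcal S(\mathbb E)$ that identifies objects with the same Jordan–Hölder factors. Let $\mathcal M_B(r)=\operatorname{Hom}(\Gamma,GL_r)/\!/GL_r$, with its classical topology.

**Theorem D.** *The correspondence induces a homeomorphism $\mathcal M_{Dol}(r)\cong\mathcal M_B(r)$. The Hitchin map*
$$\chi:\mathcal M_{Dol}(r)\to\bigoplus_{k=1}^rH^0_B(M,\operatorname{Sym}^k\Omega^1_B),\qquad \chi(E)=(\operatorname{tr}\theta^k)_k,$$
*is proper.*

**Sources of the methods.** These are Sasakian counterparts of theorems of Simpson for projective manifolds [S1, S2]. Section 2 adapts the formality argument of [GM, S1], using a variant of Kasuya's model [K1]. Comparing a semistable bundle with a gauge-theoretic limit is the strategy of Nie and Zhang in the Kähler case [NZ1]. The bound for $\theta$ in Lemma 4.1 follows [S1], and Lemma 4.2 is a version of an estimate of Uhlenbeck used in [UY].

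## 2. A common normal form

Suppose $N=0$, and let $h$ be a basic metric with Chern connection $\nabla=\partial+\bar\partial$. We call $H=(E,\theta,h)$ a *harmonic bundle* if $D=\nabla+\theta+\theta^*$ is flat. Write $D'=\partial+\theta^*$ and $D''=\bar\partial+\theta$. Harmonic bundles are closed under sums, tensor products and duals. We use two known facts.

**(H1)** A flat bundle has a harmonic metric if and only if it is semisimple [Co]. A metric is harmonic if and only if it makes the flat bundle a harmonic bundle in the above sense [BK1, Theorem 4.2].

**(H2)** Hodge theory and the Kähler identities hold on $A_B(H)$ [EK, BK1, K1]. In particular, $\Delta_D=2\Delta_{D'}=2\Delta_{D''}$, and $D'$ anticommutes with $D''$ and with $(D'')^*$.

By (H2), a map between harmonic bundles is a Higgs morphism if and only if it is parallel.

Let $Z=\ker D'\subset A_B(H)$ and $\mathcal Z(H)=Z\oplus\eta\wedge Z$. The operators $D$ and $D''$ preserve $\mathcal Z(H)$ and agree on it. Since $D'$ is a derivation, these spaces are closed under products. The space $\mathcal Z^0(H)$ consists of the parallel sections.

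Define a category $\mathsf{MC}$. An object is a harmonic bundle $H$ with $\alpha\in\mathcal Z^1(\operatorname{End}H)$ such that
$$D\alpha+\alpha\wedge\alpha=0,$$
and such that $\alpha$ is strictly upper triangular for some decomposition $H=\bigoplus_jH_j$ into harmonic bundles. Morphisms are parallel maps intertwining the forms $\alpha$. Tensor products and duals are defined by the Leibniz rule.

An object $(H,\alpha)$, with $\alpha=\beta+\eta N$, gives a flat connection $D+\alpha$. Since $D\alpha=D''\alpha$, also $(D''+\alpha)^2=0$. Hence it also gives an extended Higgs bundle
$$(\bar\partial+\beta^{0,1},\ \theta+\beta^{1,0},\ N),$$
whose partial connection along $\xi$ is that of $H$.

**Lemma 2.1.** *The inclusions of $(\mathcal Z(H),D+\alpha)$ into the de Rham complex $(A(M,H),D+\alpha)$ and into $(\mathcal A(H),D''+\alpha)$ are quasi-isomorphisms.*

*Proof.* Filtering by $\bigoplus_{j\le k}H_j$ reduces the claim to $\alpha=0$.

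By (H2), $Z=\mathcal H\oplus\operatorname{im}D'$, where $\mathcal H$ is the common space of basic harmonic forms. The complex $(\operatorname{im}D',D'')$ is contracted by $(D'')^*\Delta_{D''}^{-1}$. So $Z\subset A_B(H)$ is a quasi-isomorphism for both $D$ and $D''$. The five lemma gives the same for $\mathcal Z(H)\subset\mathcal A(H)$.

Finally, $\mathcal A(H)$ is the kernel of the Lie derivative $L=D\iota_\xi+\iota_\xi D$ on $A(M,H)$. The flow of $L$ is isometric, so $L$ commutes with $D$, $D^*$ and the Green operator of the full de Rham complex. It kills harmonic forms, because it sends them to exact harmonic forms. The Hodge decomposition therefore shows that $\mathcal A(H)\subset A(M,H)$ is a quasi-isomorphism. ∎

Let $\mathsf{Fil}$ be the full category of extended Higgs bundles that have a filtration as in Theorem B.

**Proposition 2.2.** *The functors $\mathsf{Flat}(M)\leftarrow\mathsf{MC}\to\mathsf{Fil}$ are tensor equivalences.*

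*Proof.* Both are tensor functors that leave the smooth bundle unchanged. Lemma 2.1 in degree zero, applied to internal Hom objects, shows that they are fully faithful.

By (H1), every flat bundle is an iterated extension of harmonic bundles. The same holds in $\mathsf{Fil}$ by definition. So it suffices to show that each essential image is closed under extensions.

Take an extension of the image of $(H_2,\alpha_2)$ by that of $(H_1,\alpha_1)$. Choose a smooth splitting. In the Higgs case choose it basic, using a basic metric. The off-diagonal entry $b$ of the connection, or of $\bar\partial+\Theta$, is a 1-cocycle in the corresponding complex for $\operatorname{Hom}(H_2,H_1)$. Changing the splitting changes $b$ by an arbitrary coboundary. By Lemma 2.1 we can arrange $b\in\mathcal Z^1$. The extension is then the image of
$$\left(H_1\oplus H_2,\begin{pmatrix}\alpha_1&b\\0&\alpha_2\end{pmatrix}\right).\qquad∎$$

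## 3. Basic approximate Hermitian–Einstein metrics

Let $X=M\times\mathbb R/\mathbb Z$, with circle coordinate $y$, and put $\sigma=\eta+\sqrt{-1}\,dy$. Declare $\sigma$ and the local basic $(1,0)$-forms to be of type $(1,0)$. Since $d\sigma=\omega$, this is a complex structure. The Hermitian form $\Omega=\omega+\sqrt{-1}\,\sigma\wedge\bar\sigma$ is Gauduchon, because $\partial\bar\partial\Omega^n$ is a multiple of $\omega^{n+1}=0$.

By (1), an extended Higgs bundle $E$ pulls back to an ordinary Higgs bundle $E_X$ with field $\theta+\sigma N$, which we again call $\Theta$. The flows of $\xi$ and $\partial_y$ give an action of $\mathbb R^2$ on $(X,\Omega,E_X,\Theta)$. The invariant metrics on $E_X$ are the basic metrics on $E$.

Write $\omega=\sqrt{-1}\sum_{j=1}^n e^j\wedge\bar e^j$, $e^0=\sigma$ and $\Theta=\sum_{j=0}^n\Theta_je^j$, so that $\Theta_0=N$. The mean curvature of a metric $h$ on $E_X$, with Chern curvature $F_h$, is
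$$K_h=\sqrt{-1}\Lambda F_h+Q,\qquad Q=\sum_{j=0}^n[\Theta_j,\Theta_j^*].$$
Put $\square=\sqrt{-1}\Lambda\partial\bar\partial$ on functions. We use the following theorem [NZ2, Theorem 1.1].

**(NZ)** A Higgs bundle of degree zero on a compact Gauduchon manifold is semistable if and only if it has metrics $k$ with $\sup|K_k|$ arbitrarily small.

The Gauduchon degree is additive in exact sequences and does not decrease under saturation. For a saturated subsheaf it is the Chern–Weil integral of the induced metric over the subbundle locus [LT]. Consequently the degrees of subsheaves of $E_X$ are bounded above. Also, pullback from $M$ multiplies degrees by a fixed positive constant.

**Lemma 3.1.** *If $\deg E=0$, then $E$ is semistable if and only if $E_X$ is.*

*Proof.* Destabilizing subsheaves pull back to destabilizing subsheaves.

Conversely, suppose that the supremum $\mu$ of the degrees of Higgs subsheaves of $E_X$ is positive. Let $k$ be the largest rank for which the supremum is $\mu$. Choose $0<\delta<\mu$ so that Higgs subsheaves of larger rank have degree at most $\mu-2\delta$. If $\mathcal F,\mathcal F'$ are saturated Higgs subsheaves of rank $k$ and degree greater than $\mu-\delta$, then
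$$\deg(\mathcal F+\mathcal F')=\deg\mathcal F+\deg\mathcal F'-\deg(\mathcal F\cap\mathcal F')>\mu-2\delta.$$
So $\mathcal F+\mathcal F'$ has rank $k$, and $\mathcal F=\mathcal F'$. Being unique, $\mathcal F$ is $\mathbb R^2$-invariant.

Locally $X=U\times\mathbb D$, where $U$ is a leaf space and the discs $\mathbb D$ lie in orbits. By invariance, the singular set of $E_X/\mathcal F$ is $Z_0\times\mathbb D$ with $\operatorname{codim}Z_0\ge2$, and off this set $\mathcal F$ is pulled back from a subbundle on $U\setminus Z_0$. That subbundle has a unique saturated coherent extension to $U$, namely the saturation of the image of $\mathcal F|_{U\times0}$. These extensions glue to a basic invariant subsheaf of $E$ of positive degree. ∎

**Proposition 3.2.** *If $E$ is semistable of degree zero, then it has basic metrics $h$ with $\sup|K_h|$ arbitrarily small.*

*Proof.* Fix a basic metric $h_0$ and $\varepsilon>0$. Put $\ell(h)=\log(h_0^{-1}h)$ and $\Phi(h)=K_h+\varepsilon\ell(h)$.

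For two metrics $h,k$ let $s=\log(k^{-1}h)$. Then $|s|=(\operatorname{tr}s^2)^{1/2}$ is their pointwise distance in $GL_r/U_r$. This space has nonpositive curvature, and $\ell$ is the gradient of half the squared distance to $h_0$. Hence
$$\operatorname{tr}\big((\ell(h)-\ell(k))s\big)\ge|s|^2.$$
We also have the standard inequality $\frac12\square|s|^2\ge-\operatorname{tr}((K_h-K_k)s)$; see [LT, §3.3], and [NZ2, (2.6)] for the Higgs term. Together these give
$$\tfrac12\square|s|^2\ge\varepsilon|s|^2-\operatorname{tr}\big((\Phi(h)-\Phi(k))s\big).\tag{2}$$

On a compact Hermitian manifold, the flow $h^{-1}\dot h=-2\Phi(h)$ starting at $h_0$ has a unique solution $h_t$ for all $t\ge0$ [ZZZ, Proposition 3.4]. By uniqueness, $h_t$ is invariant, hence basic.

For $h=h_{t+\tau}$ and $k=h_t$, inequality (2) gives
$$(\partial_t-2\square)|s|^2\le-4\varepsilon|s|^2.$$
Apply the maximum principle, divide by $\tau^2$, and let $\tau\to0$. This yields $\sup|\Phi(h_t)|\le e^{-2\varepsilon t}\sup|\Phi(h_0)|$. So some basic metric $h$ satisfies $|\Phi(h)|\le\varepsilon$.

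Given $\delta>0$, Lemma 3.1 and (NZ) provide a metric $k$ on $E_X$, possibly not invariant, with $|K_k|\le\delta$. Let $c=\sup|\ell(k)|$. At a maximum of $|s|$, inequality (2) gives $\varepsilon|s|\le\varepsilon+\delta+\varepsilon c$. By the triangle inequality $|\ell(h)|\le|s|+c$, so
$$|K_h|\le\delta+2\varepsilon(1+c).$$
Choose first $\delta$ and then $\varepsilon$ small. ∎

## 4. Compactness

Let $h$ be a basic metric on an extended Higgs bundle $E$ of rank $r$. Put $\Psi=F_h+[\theta,\theta^*]$. For a skew-Hermitian $(1,1)$-form $F$ in complex dimension $n\ge2$, we will use the pointwise identity
$$\operatorname{tr}(F\wedge F)\wedge\frac{\omega^{n-2}}{(n-2)!}=\big(|F|^2-|\Lambda F|^2\big)\frac{\omega^n}{n!}.\tag{3}$$

**Lemma 4.1.** *The field $N$ is nilpotent. If $\nu(E)=0$ and $|K_h|\le\delta\le1$, then*
$$|N|^2\le C\delta,\qquad|\theta|\le C,\qquad\|\Psi\|_{L^2}^2+\|\partial\theta\|_{L^2}^2\le C\delta,$$
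*where $C$ depends only on $M$, $r$ and a bound for $\operatorname{tr}\theta^k$, $1\le k\le r$.*

*Proof.* The function $\operatorname{tr}N^k$ is holomorphic on $X$, hence constant. By (1),
$$\operatorname{tr}(N^k)\,\omega=-\bar\partial\operatorname{tr}(N^{k-1}\theta).$$
Wedging with $\omega^{n-1}\wedge\eta$ and applying Stokes' theorem gives $\operatorname{tr}N^k=0$ for all $k\ge1$. So $N$ is nilpotent.

We need two facts about matrices. If $A$ and $B$ commute, expansion gives
$$\operatorname{tr}([A,A^*][B,B^*])=|[A,B^*]|^2.\tag{4}$$
If $\varrho(A)$ is the spectral radius, then
$$|A|^2\le C_r\big(|[A,A^*]|+\varrho(A)^2\big).\tag{5}$$
This follows from homogeneity and compactness, since a normal nilpotent matrix is zero.

The Bochner formula for the holomorphic section $N$, together with (4), gives
$$\square|N|^2\ge\operatorname{tr}\big((Q-K_h)[N,N^*]\big)\ge|[N,N^*]|^2-\delta|[N,N^*]|.$$
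So $|[N,N^*]|\le\delta$ at a maximum of $|N|$, and (5) gives $|N|^2\le C\delta$ everywhere.

Similarly, the Bochner formula for $\Theta$ gives
$$\square|\Theta|^2\ge|Q|^2-\delta|Q|-C|\Theta|^2.$$
So $|Q|\le1+C|\Theta|$ at a maximum of $|\Theta|$. By (4), $|Q|^2\ge\sum_j|[\Theta_j,\Theta_j^*]|^2$. Then (5) gives $|\Theta|^2\le C(|Q|+1)$. These two inequalities bound $\Theta$.

We now have $\sqrt{-1}\Lambda\Psi=K_h-[N,N^*]=O(\delta)$. This proves the last estimate when $n=1$. For $n\ge2$, the basic connection $\nabla+\theta+\theta^*$ has curvature
$$\Psi-\omega(N+N^*)+\partial\theta+(\partial\theta)^*.$$
Compute $\nu(E)$ with this connection. By (3),
$$0=\int_M\Big(|\Psi|^2+2|\partial\theta|^2+O\big(|\Lambda\Psi|^2+|N|^2\big)\Big).$$
The estimate follows. ∎

**Lemma 4.2.** *Let $\nabla_i$ be unitary connections on a fixed bundle, with basic curvatures $F_i$ of type $(1,1)$. Suppose $|\Lambda F_i|\le C$ and $|F_i|\le C+v_i$, where the $v_i$ are basic functions and $\|v_i\|_{L^2}\to0$. Then $F_i$ is bounded in $L^p$ for every $p<\infty$.*

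*Proof.* For $n=1$ we have $|F_i|=|\Lambda F_i|$. Assume $n\ge2$, and put $m=2n+1$.

*Step 1. For all $x_i\in M$ and $a_i\to0$,*
$$a_i^{4-m}\int_{B(x_i,a_i)}|F_i|^2\to0.\tag{6}$$

Work on a local leaf space, with coordinates centred at the image of $x_i$. Subtract from a Kähler potential the pluriharmonic part of its second-order Taylor polynomial. This gives $\varphi$ with
$$\omega=\sqrt{-1}\partial\bar\partial\varphi,\qquad\varphi\asymp|z|^2,\qquad|\partial\varphi|^2\le(1+C|z|)\varphi.$$
The constants are uniform by compactness of $M$. Let $\psi$ be a smooth nonincreasing function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $F=F_i$, put
$$I(a)=\int\psi(\varphi/a^2)|F|^2\frac{\omega^n}{n!}.$$

If $n\ge3$, then since $\operatorname{tr}(F\wedge F)$ is closed,
$$0=\int\operatorname{tr}(F\wedge F)\wedge\omega^{n-3}\wedge d\big(\psi(\varphi/a^2)\sqrt{-1}\,\bar\partial\varphi\big).$$
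The last factor equals $\psi\omega+a^{-2}\psi'\sqrt{-1}\,\partial\varphi\wedge\bar\partial\varphi$. Applying (3) on the hyperplane $\ker\partial\varphi$ gives
$$\operatorname{tr}(F\wedge F)\wedge\frac{\omega^{n-3}}{(n-3)!}\wedge\sqrt{-1}\,\partial\varphi\wedge\bar\partial\varphi\le|\partial\varphi|^2|F|^2\frac{\omega^n}{n!}.$$
Using (3) also for the term $\psi\omega$, we obtain
$$(2n-4)\big(I(a)-Ca^{2n}\big)\le(1+Ca)\,aI'(a).$$
This holds for $n=2$ as well, since $I'\ge0$.

For $w(a)=((1+Ca)/a)^{2n-4}$ it follows that $(wI)'\ge-C'a^3$. Thus, for small $a\le b$,
$$a^{4-2n}I(a)\le C\big(b^{4-2n}I(b)+b^4\big)\le C\big(b^{4-2n}\|v_i\|_{L^2}^2+b^4\big).$$
The integral of $|F_i|^2$ over $B(x_i,a)\subset M$ is at most $Ca\,I(Ca)$. Letting $i\to\infty$ and then $b\to0$ proves (6).

*Step 2. An elliptic operator.* Let $\pi$ be the orthogonal projection on $\Lambda^2T^*M$ whose kernel consists of the primitive horizontal $(1,1)$-forms. By hypothesis $\pi(F_i)$ is bounded.

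The operator $\gamma\mapsto(d^*\gamma,\pi\,d\gamma)$ on real 1-forms has injective symbol. Indeed, a nonzero real primitive $(1,1)$-form has nonzero square, so it is not decomposable. Hence $\pi(\tau\wedge\gamma)=0$ forces $\tau\wedge\gamma=0$. If also $\langle\tau,\gamma\rangle=0$ and $\tau\ne0$, then $\gamma=0$.

*Step 3. Blow-up.* Fix $m<q<p$, and suppose that $\|F_i\|_{L^p}\to\infty$ along a subsequence. Then there are $a_i\to0$ with
$$\max_{x'\in M}\ a_i^{2p-m}\int_{B(x',a_i)}|F_i|^p=1.$$
Rescale by $a_i^{-1}$ in normal coordinates at a point attaining the maximum. The rescaled curvatures have $L^p$ norm one on $B_1$. By a covering argument they are bounded in $L^p(B_2)$. They tend to zero in $L^2(B_2)$ by (6), hence in $L^q(B_2)$ by interpolation.

Uhlenbeck's gauge theorem ([U], [We, Theorem B]) gives connection forms $A_i$ on $B_2$ with $d^*A_i=0$ and $\|A_i\|_{W^{1,q}}\le C\|F_i\|_{L^q}$. So $A_i\to0$ uniformly. After rescaling, $\pi(F_i)=O(a_i^2)$. Therefore
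$$\pi(dA_i)=\pi(F_i)-\pi(A_i\wedge A_i)\to0$$
uniformly. The rescaled operators of Step 2 converge smoothly to a constant-coefficient operator with injective symbol. The interior $L^p$ estimate gives $A_i\to0$ in $W^{1,p}(B_1)$. Then $F_i\to0$ in $L^p(B_1)$, a contradiction. ∎

Write $E_i\rightsquigarrow E$ if there are $C^1$ bundle isomorphisms $E\to E_i$ under which the pulled-back data $(\nabla_i'',\Theta_i)$ converge uniformly to those of $E$.

**Proposition 4.3.** *Let $E_i$ be extended Higgs bundles on a fixed smooth bundle, with $\nu(E_i)=0$ and with $\operatorname{tr}\theta_i^k$ bounded for $1\le k\le r$. Let $h_i$ be basic metrics with $\sup|K_{h_i}|\to0$. Then, along a subsequence, $E_i\rightsquigarrow H$ through isometries, where $H$ is a harmonic bundle. If the $(E_i,h_i)$ are harmonic bundles, the convergence can be taken in $C^\infty$.*

*Proof.* Identify the Hermitian bundles $(E_i,h_i)$, and fix $p>2n+1$. By Lemma 4.1, Lemma 4.2 applies with $v_i=|\Psi_i|$. So the Chern curvatures are bounded in $L^p$. By Uhlenbeck's weak compactness theorem ([U], [We, Theorem A]), after passing to a subsequence and applying $W^{2,p}$ unitary gauge transformations, $\nabla_i\to\nabla$ weakly in $W^{1,p}$ and uniformly.

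A partial connection along $\mathbb C\xi\oplus T^{0,1}$ has injective symbol, because a real covector vanishing on this distribution is zero. In foliated coordinates write $\theta_i=\sum_j\theta_{i,j}dz_j$. By (1), $|\nabla_i''\theta_{i,j}|\le C|N_i|$. Hence $\theta_i$ is bounded in $W^{1,p}$. We may assume that $\theta_i\to\theta$ weakly in $W^{1,p}$ and uniformly.

By Lemma 4.1, $N_i\to0$ uniformly, and the limit satisfies
$$F_\nabla+[\theta,\theta^*]=0,\qquad d_\nabla\theta=0,\qquad\theta\wedge\theta=0.\tag{7}$$
In a local Coulomb gauge this gives the system
$$d^*A=0,\qquad dA=-A\wedge A-[\theta,\theta^*],\qquad\nabla''\theta_j=0.$$
Its symbol is injective, so bootstrapping shows that $A$ and $\theta$ are smooth. Transition functions between such gauges are then smooth too, and they define a smooth Hermitian bundle $H$. By (7), $F_\nabla$ is horizontal of type $(1,1)$, $\theta$ is a basic Higgs field, and $\nabla+\theta+\theta^*$ is flat. So $H$ is a harmonic bundle.

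If the $E_i$ are harmonic, each satisfies (7). Put $\nabla_i$ in Coulomb gauge relative to $\nabla$, keeping the $W^{1,p}$ bounds [We, Theorem F]. The same bootstrapping bounds all derivatives uniformly, so a subsequence converges smoothly. ∎

**Lemma 4.4.** *Suppose $E_i\rightsquigarrow E$ and $E_i'\rightsquigarrow E'$, and let $f_i:E_i\to E'_i$ be nonzero morphisms. Regard them as maps $E\to E'$, and scale them to have supremum norm one. Then a subsequence converges uniformly to a nonzero morphism $E\to E'$.*

*Proof.* For the limit structures, $\nabla''f_i\to0$ and $\Theta'f_i-f_i\Theta\to0$ uniformly. Since $\nabla''$ has injective symbol, the $f_i$ are bounded in $W^{1,p}$ for $p>2n+1$. So a subsequence converges uniformly. The limit has norm one and solves the equations weakly, hence is smooth. ∎

## 5. Proofs of Theorems A, B and C

### Proof of Theorem B

Exact sequences of extended Higgs bundles split as smooth basic bundles, so the basic Chern character is additive. A harmonic bundle has vanishing basic Chern classes and $K_h=0$. By (NZ), its pullback to $X$ is semistable of degree zero. These properties pass to extensions. Lemma 3.1 then gives $\mathsf{Fil}\subset\mathsf{Higgs}(M)$.

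Conversely, let $0\ne E\in\mathsf{Higgs}(M)$. By Propositions 3.2 and 4.3, the constant sequence $E$ satisfies $E\rightsquigarrow H$ for a harmonic bundle $H$, through isomorphisms $u_i:H\to E$. It also satisfies $E\rightsquigarrow E$. Lemma 4.4, applied to the identity maps, gives a nonzero morphism $H\to E$.

By (H1) and (H2), $H$ is a direct sum of harmonic bundles with irreducible monodromy. Choose a summand $S$ on which this morphism restricts to some $f\neq0$.

We claim that $f:S\to E$ is injective on every fibre. Apply Lemma 4.4 to $f$, using $S\rightsquigarrow S$ and $E\rightsquigarrow H$. Along a subsequence, scalar multiples of $u_i^{-1}f$ converge uniformly to a nonzero morphism $S\to H$. This limit is parallel and $S$ is irreducible, so the limit is injective on every fibre. Since $M$ is compact, the same holds for $u_i^{-1}f$ when $i$ is large. This proves the claim.

Therefore $E/f(S)$ is an extended Higgs bundle, with the quotient basic metric. It has $\deg=\nu=0$ by additivity. Its pullback to $X$ is a degree-zero quotient of the semistable bundle $E_X$, so it is semistable. Induction on the rank finishes the proof. ∎

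### Proof of Theorem A

By Theorem B, $\mathsf{Higgs}(M)=\mathsf{Fil}$. Proposition 2.2 now gives the equivalence, and Lemma 2.1 gives the comparison of cohomology. Both functors out of $\mathsf{MC}$ leave bundles and bundle maps unchanged, so exactness is preserved. Semisimple flat bundles come from the objects $(H,0)$, where the construction is that of [BK1].

Let $P$ be a flat $G$-bundle. The equivalence commutes, up to a tensor isomorphism, with passage to underlying smooth bundles. It therefore puts Higgs structures on the smooth bundles $P\times^GW$. These are natural in the representation $W$ and compatible with tensor products.

In a local trivialization of $P$, the coefficients of these structures are natural families $a_W\in\operatorname{End}W$ with
$$a_{W\otimes W'}=a_W\otimes1+1\otimes a_{W'}.$$
By Tannaka duality [DM], such families are exactly the elements of $\operatorname{Lie}G$. So the structures come from a unique pair $(\nabla'',\Theta)$ on $P$.

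The same argument applies to the inverse equivalence. Isomorphisms of principal bundles are the tensor isomorphisms between the functors $W\mapsto P\times^GW$. Hence the two constructions are inverse equivalences. ∎

For reductive $G$, membership in $\mathsf{Higgs}_G(M)$ can be tested on one faithful representation $W$. Indeed, every representation is a summand of a sum of tensor products of copies of $W$ and $W^*$.

### Proof of Theorem C

(1) Nilpotence is part of Lemma 4.1. Write the object as $(H,\beta+\eta N)\in\mathsf{MC}$, so that $N$ is $D$-parallel. Parallel transport for $D+\alpha$ along $\xi$ for time $t$ is $e^{-tN}U_t$, where $U_t$ is the unitary transport for $D$. If $N=0$, this preserves the metric of $H$. If $N\ne0$, it is unbounded in $t$, so it preserves no metric.

(2) If $M$ is irregular, the closure of the Reeb flow is a torus of automorphisms of dimension at least two. So in either case we have an infinitesimal automorphism $\zeta\notin\mathbb R\xi$.

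Put $u=\eta(\zeta)$. Then $du=-\iota_\zeta\omega$, so $\zeta=u\xi$ at the critical points of $u$. In particular $u$ is not constant. On $X$, the field $\zeta$ is real holomorphic and commutes with $\xi$ and $\partial_y$. Thus
$$\Theta(\zeta)=\theta(\zeta)+uN$$
is basic and holomorphic. It commutes with $\Theta$, because $\Theta\wedge\Theta=0$.

For $c=\max u$ and for $c=\min u$, the endomorphism $\Theta(\zeta)-cN$ of $E$ vanishes at a point. By Theorem A, morphisms in $\mathsf{Higgs}(M)$ have constant rank, so both endomorphisms are zero. Subtracting gives $N=0$.

(3) Here $M$ is a circle bundle over a complex torus, with $\omega=\sqrt{-1}\sum dz_j\wedge d\bar z_j$. The group $\Gamma$ is a Heisenberg lattice, and its centre is generated by a Reeb orbit.

A tensor equivalence preserves the subcategory of iterated extensions of the unit object. In $\mathsf{Flat}(M)$ this is the category of unipotent representations of $\Gamma$. Its Tannaka group is the complex Heisenberg group.

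By (1), a unipotent representation has $N=0$ exactly when the centre acts trivially. So for $N=0$ we get the unipotent representations of $\mathbb Z^{2n}$, whose Tannaka group is abelian. ∎

**Example.** On this nilmanifold take the trivial bundle $\mathbb C^{n+2}$, with matrix units $e_{jk}$ for $0\le j,k\le n+1$. Then
$$\bar\partial=\bar\partial_0+\sum_{j=1}^ne_{j,n+1}\,d\bar z_j,\qquad\theta=\sum_{j=1}^ne_{0j}\,dz_j,\qquad N=\sqrt{-1}\,e_{0,n+1}$$
solves (1). It corresponds to a unipotent representation on which the centre of $\Gamma$ acts with infinite order. Such representations are not covered by [BM, BK1, BK2].

## 6. Moduli spaces

For $E\in\mathsf{Higgs}(M)$, let $\rho_E$ be the corresponding representation of $\Gamma$ on the fibre $E_x$. The main point is that limits are unique up to semisimplification.

**Lemma 6.1.** *If $E_i\rightsquigarrow E$ and $E_i\rightsquigarrow E'$, with $E,E'\in\mathsf{Higgs}(M)$, then $\rho_E$ and $\rho_{E'}$ have isomorphic semisimplifications.*

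*Proof.* Let $g_i:E_x\to E'_x$ compare the two identifications. Apply Lemma 4.4 to the identity of $\Lambda^kE_i$. By Theorem A, a nonzero morphism is nonzero and $\Gamma$-equivariant at $x$. So, along a subsequence, $\Lambda^kg_i/\|\Lambda^kg_i\|$ converges for every $k$ to a nonzero equivariant map $\phi_k$.

Take singular value decompositions of the $g_i$, with singular values $\lambda_{i,1}\ge\dots\ge\lambda_{i,r}>0$. Passing to a subsequence, the singular bases converge to bases $(e_j)$ and $(e'_j)$, and all ratios $\lambda_{i,j+1}/\lambda_{i,j}$ converge. Let $k_1<\dots<k_{l-1}$ be the indices $j$ for which the limit is zero. Put $k_0=0$, $k_l=r$, and
$$V_t=\langle e_j:j>k_t\rangle,\qquad W_t=\langle e_j':j\le k_t\rangle .$$

The map $\phi_{k_t}$ is a nonzero multiple of
$$(e_1^*\wedge\dots\wedge e^*_{k_t})\otimes(e'_1\wedge\dots\wedge e'_{k_t}).$$
So $V_t$ and $W_t$ are $\Gamma$-invariant, and $\det(E_x/V_t)\cong\det W_t$ as representations. For $t<l$,
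$$\phi_{k_t+1}=\sum_{k_t<j\le k_{t+1}}c_j\,(e_1^*\wedge\dots\wedge e_{k_t}^*\wedge e_j^*)\otimes(e'_1\wedge\dots\wedge e'_{k_t}\wedge e'_j),\qquad c_j>0.$$
It induces an equivariant isomorphism from its coimage to its image:
$$\det(E_x/V_t)\otimes V_t/V_{t+1}\ \cong\ \det W_t\otimes W_{t+1}/W_t.$$
Hence $V_t/V_{t+1}\cong W_{t+1}/W_t$ for all $t$. ∎

### Proof of Theorem D

By Theorem A, $E\mapsto[\rho_E]$ is a bijection $\mathcal M_{Dol}(r)\to\mathcal M_B(r)$. The Hitchin map is well defined because traces are additive in extensions, and it is continuous. Its target is finite dimensional, since it embeds in a space of holomorphic sections on $X$.

Only finitely many smooth bundles occur, because $\operatorname{Hom}(\Gamma,GL_r)$ has finitely many components. Proposition 4.3 therefore gives:

$(*)$ Every sequence of harmonic bundles of rank $r$ with bounded $\chi$ has a subsequence that converges smoothly, up to isometry, to a harmonic bundle.

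*Continuity.* Let $E_i\to E$ in $\mathcal S(\mathbb E)$, and represent $E_i$ by $(H_i,\alpha_i)\in\mathsf{MC}$. Since $\alpha_i$ is strictly triangular, $\chi(H_i)=\chi(E_i)$, and this is bounded. By $(*)$, along a subsequence $H_i\to H$. So
$$[\rho_{E_i}]=[\rho_{H_i}]\to[\rho_H].$$
Conjugating $\alpha_i$ by suitable scalars on the summands of $H_i$, we can arrange $\sup|\alpha_i|\le1/i$. Then $E_i\rightsquigarrow H$, and Lemma 6.1 gives $[\rho_H]=[\rho_E]$. The argument applies to every subsequence, so $[\rho_{E_i}]\to[\rho_E]$.

*Continuity of the inverse.* Let $[\rho_i]\to[\rho]$ in the metrizable space $\mathcal M_B(r)$. By Kempf–Ness theory [Sc], we can choose semisimple representatives $\rho_i$ in a compact subset of $\operatorname{Hom}(\Gamma,GL_r)$. Patching flat local metrics with a fixed partition of unity gives metrics of uniformly bounded energy.

Harmonic metrics minimize energy, so the associated harmonic bundles $H_i$ have $\|\theta_i\|_{L^2}\le C$. Hence
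$$\int_M|\operatorname{tr}\theta_i^k|^{2/k}\le C.$$
Since the target of $\chi$ is finite dimensional, $\chi(H_i)$ is bounded. By $(*)$, every subsequence has a further subsequence converging in some $\mathcal S(\mathbb E)$. By the continuity just proved, the limit maps to $[\rho]$. So the inverse is continuous.

*Properness.* The space $\mathcal M_{Dol}(r)$ is now known to be metrizable, and each of its points is represented by a harmonic bundle. By $(*)$, the preimage under $\chi$ of a compact set is sequentially compact, hence compact. ∎
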